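# Holographic entanglement entropy at phase transitions beyond the diagonal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a phase transition of the Ryu-Takayanagi (RT) surface, area fluctuations correct the entanglement entropy at order $G^{-1/2}$. Existing derivations of this effect leave an error of order $\ln G$, which is larger than the entropy of the bulk fields. We remove this error, starting from the standard sum over replica saddles for superpositions of fixed-area states and keeping every off-diagonal term. For any number of competing surfaces, with arbitrary entanglement among areas and bulk fields, we determine the entropy up to $O(G^{1/2}\ln^2G)$. It is the average generalized entropy of the minimal wedge, evaluated in the state conditioned on that wedge being minimal, plus the Shannon entropy of the choice of wedge. For two surfaces we give a formula valid to all orders in $G$ and compute the $G^{1/2}$ term in closed form. At a symmetric transition the constant term lies between $0$ and $\ln 2$ and depends only on the correlation of the two areas.

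## 1 Introduction

In a holographic theory, the entropy of a boundary region $R$ is given at leading order by the area of the RT surface divided by $4G$ [1]. When one surface dominates, Faulkner, Lewkowycz and Maldacena (FLM) showed that the next term is the entropy of the bulk fields in the entanglement wedge [2].

A larger correction appears when two surfaces compete. It was found for chaotic eigenstates in [3], for a model of black hole evaporation in [4], and for holographic states in [5, 6]. Marolf, Wang and Wang [6] expanded the state in fixed-area states and conjectured that terms off-diagonal in the areas may be dropped. This gives
$$S\approx\frac{\langle\min(A_1,A_2)\rangle}{4G},\tag{1.1}$$
which differs from the RT answer at order $G^{-1/2}$.

Akers and Penington then derived (1.1) up to $O(\ln G)$ [7]. Penington and Rath extended this to Rényi entropies, and noted that the logarithmic error puts bulk matter corrections out of reach of their method [8]. For random tensor networks with two minimal cuts, the analogue of (1.1) was proved with a logarithmic error in [9]. Most recently, Rath showed that the density matrix is close in trace norm to a direct sum of two branches, one for each ordering of the areas [10]. Since $S$ is of order $1/G$, that statement does not fix its subleading terms. To our knowledge, no term beyond (1.1) has been derived for general states.

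Here we derive the next three terms. Let $p_\Gamma$ be the probability that the wedge $\Gamma$ has the least area. Let $S_{\rm gen}(\Gamma)$ be its generalized entropy in the bulk state *projected onto that event*. For any number of competing surfaces we show that
$$S=\sum_\Gamma p_\Gamma\,S_{\rm gen}(\Gamma)-\sum_\Gamma p_\Gamma\ln p_\Gamma+O(G^{1/2}\ln^2G).\tag{1.2}$$
This fixes the $\ln G$ and $G^0$ terms, and it reduces to FLM away from a transition.

For two surfaces we also find the leading error in (1.2). Let $f(a,b)$ be the joint density of $a=A_1/4G$ and $b=A_2/4G$. Leaving out bulk fields for the moment, put $F_1(s)=\int_s^\infty f(s,b)\,db$ and $F_2(s)=\int_s^\infty f(a,s)\,da$. Then
$$S=\langle\min(a,b)\rangle-\sum_{i=1,2}\int ds\,F_i\ln F_i-\int ds\,f(s,s)\left[\frac{\pi^2}{3}+\frac12\ln^2\frac{F_1}{F_2}\right]+\tilde O(G),\tag{1.3}$$
where $\tilde O$ allows powers of $\ln G$. The last integral is of order $G^{1/2}$.

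We make one physical assumption. The replica path integral is taken to be the sum over all branched covers of fixed-area geometries, as in [4, 6, 7, 8], with bulk fields propagating on each cover. No diagonal approximation or replica symmetry is assumed. The results below are proved for this sum, with cutoffs that we specify.

Section 2 reviews the sum over saddles. Section 3 derives (1.2). Section 4 treats two surfaces, first to all orders and then through order $G^{1/2}$. Examples and checks are in section 5, and section 6 discusses what remains open. An appendix contains the error estimates for section 4.2.

## 2 Review of fixed-area states and their replica saddles

The candidate RT surfaces cut a time-symmetric bulk slice into regions. We describe this by a finite connected graph, held fixed as $G\to0$. It has a vertex for each region and an edge $e$ for each piece of surface between two regions. The regions touching $R$ form one vertex, also called $R$, and likewise for the complement $\bar R$. The other vertices are *interior*. A *wedge* $\Gamma$ is a set of vertices containing $R$ but not $\bar R$. We write $\partial\Gamma$ for the set of edges leaving it and $k$ for the number of wedges.

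We group the values of $a_e=A_e/4G$ into windows of width $\delta\le1$. The subleading terms in the area operator are fixed by requiring that the window at $a$ hold $d(a)=\delta e^a$ states. Rounding $d$ to an integer is an exponentially small effect, which we ignore. An edge that does not fluctuate may instead have a single window with $d=e^a$.

Each end of an edge carries the space $\bigoplus_a\mathbb C^{d(a)}$. Fixed-area states have flat spectra [11], so $|a\rangle_e$ is the maximally entangled state of the two copies of $\mathbb C^{d(a)}$. Each vertex also carries a Hilbert space of bulk fields. A general bulk state is
$$|\phi\rangle=\sum_{\mathbf a}\Big(\bigotimes_e|a_e\rangle_e\Big)\otimes|\chi(\mathbf a)\rangle,\tag{2.1}$$
where $\chi(\mathbf a)$ is any vector of the fields and $\|\chi(\mathbf a)\|^2$ is the probability of the areas $\mathbf a$. Call the space of such vectors $\mathcal C$. For a wedge, set $a_\Gamma=\sum_{e\in\partial\Gamma}a_e$ and $d_\Gamma=\prod_{e\in\partial\Gamma}d(a_e)$.

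We cut off each $a_e$ to lie between two positive multiples of $1/G$. We take $1/\delta$ and the dimension of the field space to be bounded by powers of $1/G$. There is then a number $\Lambda$, also bounded by a power of $1/G$, with
$$\dim\mathcal C\le\Lambda,\qquad \Lambda^{-1}\le d_\Gamma e^{-a_\Gamma}\le\Lambda.\tag{2.2}$$

A saddle for $\operatorname{Tr}\rho^n$ assigns a permutation of the replicas to each interior region. Consider an edge between permutations $\pi$ and $\pi'$. Each cycle of $\pi^{-1}\pi'$ has its own area, summed independently, and a cycle of length $m$ has weight $d(a)^{1-m}$. The off-diagonal terms of [6] are those in which these areas differ.

This sum is the Wick expansion of a random tensor network [9, 12]. Contract each interior vertex of $|\phi\rangle$ with an independent standard complex Gaussian vector. The result is a vector on $R\bar R$, which we regard as a matrix $M(\phi)$, linear in $\phi$. With $\rho=M(\phi)M(\phi)^\dagger$, the sum over saddles equals $\mathbb E\operatorname{Tr}\rho^n$. The entropy we want is therefore
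$$S=\mathbb E\,[-\operatorname{Tr}\rho\ln\rho].\tag{2.3}$$
The trace of $\rho$ has mean one and variance at most $k/d_{\min}$, where $d_{\min}$ is the smallest window dimension. Normalizing $\rho$ thus changes $S$ only by $O(e^{-c/G})$. Here and below $c$ and $C$ denote positive constants independent of $G$.

Let $\rho_\Gamma(\phi)$ be the reduction of $|\phi\rangle\langle\phi|$ to $\Gamma$. For any $w,\phi\in\mathcal C$, normalized or not, Wick's theorem gives
$$\mathbb E\operatorname{Tr}M(w)^\dagger M(\phi)=\langle w|\phi\rangle,\qquad \mathbb E\,\|M(\phi)^\dagger M(w)\|_2^2=\sum_\Gamma\langle w|\rho_\Gamma(\phi)|w\rangle.\tag{2.4}$$
The Gaussian contractions act separately on the two sides of any cut, so
$$\operatorname{rank}M(\phi)\le\operatorname{rank}\rho_\Gamma(\phi)\quad\text{for every }\Gamma.\tag{2.5}$$
Also, $\rho_\Gamma(\phi)$ is block diagonal in the areas on $\partial\Gamma$. Each block has the form $(\mathbb 1/d_\Gamma)\otimes\hat\rho$, where $\hat\rho$ is a state of the fields and of the areas inside $\Gamma$, with trace at most $\|\phi\|^2$. In particular, $\rho_\Gamma(\phi)$ preserves $\mathcal C$ and commutes with $a_\Gamma$.

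We will use three integral representations, each elementary for $\lambda\ge0$:
$$\begin{aligned}-\lambda\ln\lambda&=\int_{-\infty}^\infty ds\Big[\frac{\lambda}{1+e^s\lambda}-\lambda\theta(-s)\Big]\\&=\int_{-\infty}^\infty ds\,\big[\min(\lambda,e^{-s})-\lambda\theta(-s)\big]-\lambda\\&=\int_{-\infty}^\infty ds\,\big[e^{-s}\ln(1+e^s\lambda)-\lambda\theta(-s)\big]-\lambda.\end{aligned}\tag{2.6}$$

## 3 An FLM formula near phase transitions

We first define the conditioned states in (1.2). We then bound $S$ from above and below in terms of them.

### 3.1 Remarks on competing wedges

Areas of wedges obey
$$a_{\Gamma\cap\Gamma'}+a_{\Gamma\cup\Gamma'}\le a_\Gamma+a_{\Gamma'},\tag{3.1}$$
as one checks edge by edge. Hence, for each $\mathbf a$, the wedges of least area are closed under intersection. We call the smallest of them the *minimal wedge*.

By (3.1), $\Gamma$ is the minimal wedge exactly when
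$$a_{\Gamma'}>a_\Gamma\ \text{ for all }\Gamma'\subsetneq\Gamma,\qquad a_{\Gamma'}\ge a_\Gamma\ \text{ for all }\Gamma'\supset\Gamma.$$
The first condition involves only edges with an end in $\Gamma$. The second involves only edges with an end outside $\Gamma$. So on $\mathcal C$ the projector onto this event factorizes as $\Pi_\Gamma=\Pi_\Gamma^{\rm in}\Pi_\Gamma^{\rm out}$, with the two factors acting on $\Gamma$ and on its complement. Define
$$\phi_\Gamma=\Pi_\Gamma\phi,\qquad\omega_\Gamma=\rho_\Gamma(\phi_\Gamma),\qquad S_{\rm cond}=-\sum_\Gamma\operatorname{Tr}\omega_\Gamma\ln\omega_\Gamma.\tag{3.2}$$
The operator $\omega_\Gamma$ commutes with both factors of $\Pi_\Gamma$. Any function of $\omega_\Gamma$ therefore maps $\phi_\Gamma$ into the range of $\Pi_\Gamma$.

Let $\Delta(\mathbf a)$ be the gap between the two lowest entries in the list of all $a_\Gamma$. We will show that, for every normalized $\phi\in\mathcal C$ and every $L>0$,
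$$0\le S_{\rm cond}-S\le\Big(1+\frac k4\Big)\big\langle(2L-\Delta)_+\big\rangle+(k+2)\Lambda^2e^{-L}.\tag{3.3}$$
Here $x_+=\max(x,0)$, and angle brackets denote expectation values in $\phi$.

### 3.2 The upper bound on the entropy

By the Eckart-Young theorem, the eigenvalues $\lambda_j$ of $MM^\dagger$ satisfy
$$\sum_j\min(\lambda_j,e^{-s})\le e^{-s}\operatorname{rank}M'+\|M-M'\|_2^2$$
for every matrix $M'$. Let $Q_\Gamma$ project onto the eigenvalues of $\omega_\Gamma$ above $e^{-s}$, and choose $M'=\sum_\Gamma M(Q_\Gamma\phi_\Gamma)$.

By (2.5), the rank of $M'$ is at most $\sum_\Gamma\operatorname{rank}Q_\Gamma$. The vectors $(1-Q_\Gamma)\phi_\Gamma$ lie in the ranges of different $\Pi_\Gamma$, so they are orthogonal. Then (2.4) gives
$$\mathbb E\|M-M'\|_2^2=\sum_\Gamma\operatorname{Tr}(1-Q_\Gamma)\omega_\Gamma .$$
It follows that
$$\mathbb E\operatorname{Tr}\min(\rho,e^{-s})\le\sum_\Gamma\operatorname{Tr}\min(\omega_\Gamma,e^{-s}).$$
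Since $\mathbb E\operatorname{Tr}\rho=\sum_\Gamma\operatorname{Tr}\omega_\Gamma=1$, the second line of (2.6) gives $S\le S_{\rm cond}$.

### 3.3 The lower bound on the entropy

For $\rho=MM^\dagger$ define $T_\rho(s)=\operatorname{Tr}[\rho(1+e^s\rho)^{-1}]$. The function $\lambda/(1+e^s\lambda)$ is increasing, bounded by $e^{-s}$, and has slope at most one. We need three properties of $T$.

1. Adding a matrix of rank $m$ to $M$ changes $T$ by at most $me^{-s}$, by interlacing of singular values.
2. Deleting rows or columns of $M$ lowers $T$ by at most the squared norm deleted, by Weyl's monotonicity theorem.
3. For every matrix $W$, completing the square gives
$$T_\rho(s)\ge2\operatorname{Re}\operatorname{Tr}W^\dagger M-\|W\|_2^2-e^s\|M^\dagger W\|_2^2.\tag{3.4}$$

The plan is to remove the low-area part of the state using property 1, and then to apply (3.4) to the rest. Counting ranks to separate the branches is also the main step in [10]. Here we do it separately at each scale $s$.

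Fix $s$. Call a wedge *low*, *near* or *high* according as $a_\Gamma$ lies below, in, or above $[s-L,s+L]$. Decompose
$$\phi=\phi_{\rm low}+\phi',\qquad\phi'=\phi_0+\sum_\Gamma\xi_\Gamma+\phi_{\rm tie}.$$
In $\phi_{\rm low}$ some wedge is low. In $\phi_0$ all wedges are high. In $\xi_\Gamma$ the wedge $\Gamma$ is near and all others are high. In $\phi_{\rm tie}$ none is low and at least two are near.

Put $\epsilon_0(s)=\|\phi_{\rm tie}\|^2$. A given $\mathbf a$ contributes to it for $s$ in an interval of length $(2L-\Delta)_+$, so
$$\int ds\,\epsilon_0=\langle(2L-\Delta)_+\rangle.\tag{3.5}$$

*Removing the low part.* Choose a basis of $\mathcal C$ consisting of vectors with definite areas and product states of the fields. Let $a_*$ be the least wedge area of a basis vector. By (2.2) and (2.5), that vector gives a matrix of rank at most $\Lambda e^{a_*}$. Thus $e^{-s}\operatorname{rank}M(\phi_{\rm low})$ is at most
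$$\epsilon_1(s)=\Lambda\sum_{\rm basis}e^{a_*-s}\,\theta(s-L-a_*),\qquad\int ds\,\epsilon_1\le\Lambda^2e^{-L}.\tag{3.6}$$
By property 1, replacing $\phi$ with $\phi'$ changes $T$ by at most $\epsilon_1$.

*The trial vector.* Let $\Xi^{\rm in}_\Gamma$ project onto the event that $\Gamma$ is near and every wedge strictly inside it is high. Let $\Xi^{\rm out}_\Gamma$ do the same for wedges strictly containing it. They act on $\Gamma$ and on its complement respectively. If both events hold and $\Gamma'$ is not nested with $\Gamma$, then (3.1) gives $a_{\Gamma'}>2(s+L)-a_\Gamma\ge s+L$. Hence $\xi_\Gamma=\Xi^{\rm in}_\Gamma\Xi^{\rm out}_\Gamma\phi$.

Define
$$\tau_\Gamma=\rho_\Gamma(\xi_\Gamma),\qquad w_\Gamma=(1+e^s\tau_\Gamma)^{-1}\xi_\Gamma,\qquad w=\phi_0+\sum_\Gamma w_\Gamma.$$
Each $w_\Gamma$ stays in the range of $\Xi^{\rm in}_\Gamma\Xi^{\rm out}_\Gamma$, and $\|w\|\le1$. Apply (3.4) with $M=M(\phi')$ and $W=M(w)$, and average using (2.4):
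$$\mathbb E\,T_\rho\ge-\epsilon_1+\|\phi_0\|^2+\sum_\Gamma\big(2\langle w_\Gamma|\xi_\Gamma\rangle-\|w_\Gamma\|^2\big)-e^s\sum_\Gamma\langle w|\rho_\Gamma(\phi')|w\rangle.\tag{3.7}$$

Consider one term of the last sum. The wedge $\Gamma$ is near in $w_\Gamma$ and high in $w-w_\Gamma$, so there are no cross terms. Each block of $\rho_\Gamma(\phi')$ has norm at most $1/d_\Gamma$. The vectors $w-w_\Gamma$ therefore contribute in total at most
$$\epsilon_2(s)=\Lambda\sum_{\Gamma,\mathbf a}e^{s-a_\Gamma}\,\theta(a_\Gamma-s-L),\qquad\int ds\,\epsilon_2\le k\Lambda^2e^{-L}.\tag{3.8}$$

In the expectation value in $w_\Gamma$ we may replace $\phi'$ by $\Xi^{\rm in}_\Gamma\phi'$. This vector is the sum of $\xi_\Gamma$ and $\Xi^{\rm in}_\Gamma(1-\Xi^{\rm out}_\Gamma)\phi'$. The two pieces are orthogonal on the complement of $\Gamma$, and the second is part of $\phi_{\rm tie}$. So the reduced state is $\tau_\Gamma+\tau'$, with $\tau'\ge0$ and $\operatorname{Tr}\tau'\le\epsilon_0$. Moreover,
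$$e^s\langle w_\Gamma|\tau'|w_\Gamma\rangle=\operatorname{Tr}\Big[\tau'\frac{e^s\tau_\Gamma}{(1+e^s\tau_\Gamma)^2}\Big]\le\frac{\epsilon_0}{4}.$$
The remaining terms of (3.7) that involve $w_\Gamma$ add up to $T_{\tau_\Gamma}$. We conclude that
$$\mathbb E\,T_\rho\ge\|\phi_0\|^2+\sum_\Gamma T_{\tau_\Gamma}-\frac k4\epsilon_0-\epsilon_1-\epsilon_2.\tag{3.9}$$

*Comparison with the conditioned states.* Split each $\omega_\Gamma$ into blocks in which $\Gamma$ is low, high or near. The low blocks contribute at most $\epsilon_1$ to $\sum_\Gamma T_{\omega_\Gamma}$, by the rank count above. The high blocks contribute at most their total trace, which is $\|\phi_0\|^2$.

Now regard the near part of $\phi_\Gamma$ as a matrix across $\partial\Gamma$. Applying $\Xi^{\rm in}_\Gamma$ and $\Xi^{\rm out}_\Gamma$ deletes rows and columns and leaves $\xi_\Gamma$. Summed over $\Gamma$, the squared norm deleted is $\epsilon_0$. Property 2 then gives
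$$\sum_\Gamma T_{\omega_\Gamma}\le\|\phi_0\|^2+\sum_\Gamma T_{\tau_\Gamma}+\epsilon_0+\epsilon_1.\tag{3.10}$$

Subtract (3.9) from (3.10) and integrate over $s$ using the first line of (2.6). With (3.5), (3.6) and (3.8), this completes the proof of (3.3).

### 3.4 The general form of the corrections

In a semiclassical state, the difference of two competing $a_\Gamma$ has a probability density of size $O(G^{1/2})$. The only property we need is
$$\Pr(\Delta\le x)\le CG^{1/2}x\quad\text{for }x\ge1.$$
Choose $L=\ln(\Lambda^2/G)$. The right side of (3.3) is then $O(G^{1/2}\ln^2G)$, uniformly across the transition.

Write $p_\Gamma=\operatorname{Tr}\omega_\Gamma$, and let $S_{\rm gen}(\Gamma)$ be the entropy of $\omega_\Gamma/p_\Gamma$. Then (3.3) becomes (1.2). The block form of $\omega_\Gamma$ gives
$$S_{\rm gen}(\Gamma)=\langle\ln d_\Gamma\rangle+H(\text{areas on }\partial\Gamma)+S_{\rm bulk}(\Gamma),\tag{3.11}$$
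with every term evaluated in the normalized state $\phi_\Gamma$. Here $H$ is the Shannon entropy and $S_{\rm bulk}$ is the mean entropy of the normalized blocks $\hat\rho$. This is the usual algebraic form of the generalized entropy [13].

For narrow windows, $\delta$ cancels between the first two terms. They become $\langle a_\Gamma\rangle$ plus the differential entropy of the areas on $\partial\Gamma$. The latter supplies $\frac12\ln(1/G)$ for each independently fluctuating area.

We can now locate the error in the diagonal approximation. For two surfaces without bulk fields, the diagonal entropy $S_D$ of [6] contains the Shannon entropy of both areas. Formula (1.2) contains only the entropy of the smaller area and of the surface to which it belongs. Thus
$$S_D-S=\ln\frac{1}{\delta\sqrt G}+O(1).$$
The logarithmic errors in [7, 8] therefore reflect a real failure of that approximation at this order.

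With three or more surfaces, there can be fluctuating areas on both sides of $\partial\Gamma$. Their entanglement enters $S_{\rm bulk}$ and depends on the phases in (2.1). The $G^0$ term is then not determined by the probability distribution of the areas alone.

## 4 Two competing surfaces

We now take one interior region, separated from $R$ by a surface of area $a$ and from $\bar R$ by a surface of area $b$. Both areas are cut off to lie within a fixed fraction, at most one tenth, of a common value $\bar a\propto1/G$.

### 4.1 A formula valid to all orders

Let $U$ and $V$ be positive definite operators on the Hilbert spaces of the vertices $R$ and $\bar R$. With $D(U)=\operatorname{Tr}(U-1-\ln U)$, define
$$\mathcal W(s)=\min_{U,V}\Big\{e^{-s}D(U)+e^{-s}D(V)+\langle\phi|UV|\phi\rangle\Big\}.\tag{4.1}$$
We claim that for every normalized $\phi\in\mathcal C$,
$$S=\int ds\,[\mathcal W(s)-\theta(-s)]-1+O(e^{-c/G}).\tag{4.2}$$
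Expressions of this kind for logarithmic determinants are known in random matrix theory [16, 17]. What we need is an error small enough to survive the integral over $s$.

For any $\omega\ge0$ we have
$$W_\omega(s):=e^{-s}\ln\det(1+e^s\omega)=\min_U\big\{e^{-s}D(U)+\operatorname{Tr}U\omega\big\},\tag{4.3}$$
with the minimum at $U=(1+e^s\omega)^{-1}$. Define positive maps $\eta_1,\eta_2$ by
$$\langle\phi|UV|\phi\rangle=\operatorname{Tr}U\eta_1(V)=\operatorname{Tr}V\eta_2(U).$$
The minimum in (4.1) is attained, since $D$ diverges when an eigenvalue tends to zero or infinity. By (4.3), a minimizer obeys
$$U_*=\big(1+e^s\eta_1(V_*)\big)^{-1},\qquad V_*=\big(1+e^s\eta_2(U_*)\big)^{-1}.\tag{4.4}$$

We use two published results about a centered Hermitian Gaussian matrix $X$. For $\operatorname{Im}\zeta>0$, the equation $\mathcal G^{-1}=\zeta-\mathbb E[X\mathcal GX]$ has exactly one solution with negative definite imaginary part, namely the resolvent of the associated free model [14]. This solution satisfies [15]
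$$\big\|\mathbb E(\zeta-X)^{-1}-\mathcal G\big\|\le C\,\|\operatorname{Cov}X\|\,\|\mathbb EX^2\|\,(\operatorname{Im}\zeta)^{-5}.\tag{4.5}$$
Here $\operatorname{Cov}X$ is the covariance matrix of the entries of $X$, and $C$ is universal.

Take
$$X=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad\zeta=ie^{-s/2}.$$
We have $\mathbb E[MV^TM^\dagger]=\eta_1(V)$, $\mathbb E[M^\dagger UM]=\eta_2(U)^T$ and $\mathbb E[M\otimes M]=0$. So (4.4) says that $\mathcal G=\zeta^{-1}\operatorname{diag}(U_*,V_*^T)$. In particular, the minimizer is unique.

The covariance of the entries of $M$ is the reduction of $\phi$ to $R\bar R$. Each block of this state is maximally mixed on one window of each surface. Hence $\|\operatorname{Cov}X\|\le d_{\min}^{-2}$, and similarly $\|\mathbb EX^2\|\le d_{\min}^{-1}$. The upper left block of (4.5) now reads
$$\big\|\mathbb E(1+e^s\rho)^{-1}-U_*\big\|\le Ce^{2s}d_{\min}^{-3}.$$

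By stationarity and (4.4),
$$\partial_s(e^s\mathcal W)=e^s\langle U_*V_*\rangle=\operatorname{Tr}(1-U_*).\tag{4.6}$$
Likewise, $\partial_s(e^sW_\rho)=\operatorname{Tr}[1-(1+e^s\rho)^{-1}]$. Both $e^s\mathcal W$ and $e^sW_\rho$ vanish as $s\to-\infty$. Integrating gives
$$|\mathcal W-\mathbb EW_\rho|\le Cn\,e^sd_{\min}^{-3},$$
where $n\le\Lambda d_{\max}$ is the dimension of the Hilbert space at $R$.

Also, $\mathcal W$ and $\mathbb EW_\rho$ both lie between $0$ and $ne^{-s}\ln(1+e^s)$. For $\mathcal W$ this follows by taking $V=1$, and for $\mathbb EW_\rho$ by Jensen's inequality. Use the first bound for $e^s<d_{\min}^{3/2}$ and the second for larger $s$. The integrated difference is then $O(\Lambda d_{\max}d_{\min}^{-3/2}\ln d_{\min})$, which is exponentially small for our range of areas. The third line of (2.6) gives (4.2).

### 4.2 The term of order $G^{1/2}$

To expand (4.2) we specialize to semiclassical states. Put $\sigma=G^{-1/2}$ and $\delta=G^3$. With this choice, replacing sums over windows by integrals has no effect at the order we keep.

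Write $\|\chi(a,b)\|^2=\delta^2f(a,b)$. Let $\chi_{12}(a,b)$ be the normalized state of the fields in the two outer regions, with marginals $\chi_1$ and $\chi_2$. We assume the following.

- As a function of $z=(a-\bar a,b-\bar a)/\sigma$, the Hessian of $-\ln f$ lies between two positive constants, and the maximum of $f$ is at $z=O(1)$. This holds when the fixed-area action has a nondegenerate minimum within the transition window and the area cutoff is tight enough. It does not require $f$ to be Gaussian.
- The field spaces have fixed dimension, $\chi_1,\chi_2\ge c$, and the derivatives of $\chi_{12}$ with respect to $a$ and $b$ are $O(1/\sigma)$.

Define the matrices
$$F_1(s)=\int_s^\infty db\,f(s,b)\,\chi_1(s,b),\qquad F_2(s)=\int_s^\infty da\,f(a,s)\,\chi_2(a,s).\tag{4.7}$$
Let $\Pi_1$ project onto $a\le b$ and $\Pi_2$ onto $a>b$. The reduction of $\Pi_1\phi$ to $R$ is $\omega_1=\bigoplus_a\mathbb 1_{d(a)}\otimes e^{-a}F_1(a)$. The reduction $\omega_2$ of $\Pi_2\phi$ to $\bar R$ has the same form with $F_2$. Their entropies add up to $S_{\rm cond}$.

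For $U$ and $V$ commuting with the areas, we have
$$\langle UV\rangle=\operatorname{Tr}U\omega_1+\operatorname{Tr}V\omega_2-\mathcal K(U,V),$$
where
$$\mathcal K(U,V)=\big\langle\Pi_1U(1-V)+\Pi_2(1-U)V\big\rangle.\tag{4.8}$$
The minimizer $(U_*,V_*)$ commutes with the areas, by (4.4) and the block form of the reduced state on $R\bar R$. So do $U_0=(1+e^s\omega_1)^{-1}$ and $V_0=(1+e^s\omega_2)^{-1}$.

Using $(U_0,V_0)$ as a trial pair in (4.1) bounds $\mathcal W$ from above. Applying (4.3) at $(U_*,V_*)$ bounds it from below. Together these give
$$\mathcal K(U_0,V_0)\le W_{\omega_1}+W_{\omega_2}-\mathcal W\le\mathcal K(U_*,V_*).\tag{4.9}$$
By (2.6) and (4.2), the integral of the middle expression is $S_{\rm cond}-S$, up to exponentially small terms.

The appendix shows that the two bounds in (4.9) agree at leading order. Both come from $a$ and $b$ close to $s$. There $f\chi_{12}$ may be replaced by its value at $(s,s)$, and both pairs of operators may be replaced by
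$$u(a)=\big(1+e^{s-a}F_1(s)\big)^{-1},\qquad v(b)=\big(1+e^{s-b}F_2(s)\big)^{-1}.\tag{4.10}$$

The matrices $F_1(s)$ and $F_2(s)$ act on different factors, so we may work in a joint eigenspace. There $u$ and $v$ are the cumulative distribution functions of $Y_i=s+\ln F_i+\nu_i$. The $\nu_i$ are independent logistic variables, with mean zero and variance $\pi^2/3$. It follows that
$$\int_{a<b}da\,db\;u(a)\,[1-v(b)]=\tfrac12\,\mathbb E\,(Y_2-Y_1)_+^2.$$
The second term in (4.8) gives the same expression with $1\leftrightarrow2$. Their sum is $\frac12\mathbb E(Y_1-Y_2)^2$. Both bounds in (4.9) therefore reduce to $f(s,s)J(s)$, where
$$J(s)=\frac{\pi^2}{3}+\frac12\operatorname{Tr}\Big[\chi_{12}(s,s)\big(\ln F_1(s)-\ln F_2(s)\big)^2\Big].\tag{4.11}$$
Including the error found in the appendix, we obtain
$$S=\sum_{i=1,2}\int ds\,\operatorname{Tr}F_i(s)\big[s-\ln F_i(s)\big]-\int ds\,f(s,s)J(s)+\tilde O(G).\tag{4.12}$$
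Without bulk fields this is (1.3).

## 5 Examples

### 5.1 A symmetric transition

Let $f$ be Gaussian, with both means equal to $\bar a$, both variances equal to $\sigma_a^2\propto1/G$, and fixed correlation $r\in(-1,1)$. The variance of $a-b$ is $\sigma_\Delta^2=2(1-r)\sigma_a^2$. Take the field state to be independent of the areas, with $S(\chi_1)=S(\chi_2)$. The FLM formula for either surface alone would give
$$S_{\rm FLM}=\bar a+\tfrac12\ln(2\pi e\sigma_a^2)+S(\chi_1).$$

Let $\varphi$ be the standard normal density and put $x=(s-\bar a)/\sigma_a$. Then $F_i=\sigma_a^{-1}\varphi(x)q(x)\chi_i$, where
$$q(x)=\tfrac12\operatorname{erfc}\Big(x\sqrt{\tfrac{1-r}{2(1+r)}}\Big).$$
Using $q(x)+q(-x)=1$ in (4.12) gives
$$S=S_{\rm FLM}-\frac{\sigma_\Delta}{\sqrt{2\pi}}+h(r)-\frac{1}{\sqrt{2\pi}\,\sigma_\Delta}\Big[\frac{\pi^2}{3}+\frac12\big\langle(\ln\chi_1-\ln\chi_2)^2\big\rangle\Big]+\tilde O(G),\tag{5.1}$$
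with
$$h(r)=-\int dx\,\varphi(x)\big[q\ln q+(1-q)\ln(1-q)\big].\tag{5.2}$$

The second term of (5.1) is the $G^{-1/2}$ correction of [6], whose width $\sigma_-$ equals $2G\sigma_\Delta$. The next two terms are new. The constant $h(r)$ is the uncertainty about which surface is smaller once one area is known. It increases from $0$ at $r\to-1$ to $\ln2$ at $r\to1$. At $r=0$ the variable $q$ is uniform on $[0,1]$, so $h(0)=\frac12$.

### 5.2 Agreement with an exact solution

Suppose the two areas are independent with the same density $p$, and omit the fields. The spectrum is then a free product of the type studied in [9, 18]. In this case (4.4) can be solved directly, which checks (5.1) without using section 3 or the appendix.

Put $K=a-\ln p(a)$. By symmetry, (4.4) reduces to
$$U_*(a)=(1+Qe^{s-K})^{-1},\qquad Q=\int da\,p(a)\,U_*(a).$$
Equivalently, $Q=\Pr(K+\nu>s+\ln Q)$, with $\nu$ logistic. By (4.2) and (4.6), up to exponentially small terms,
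$$S=\int ds\,[Q^2-\theta(-s)].$$
Changing variables from $s$ to $Q$ gives
$$S=\mathbb E\min(K+\nu,\,K'+\nu')+\tfrac12,\tag{5.3}$$
where primes denote independent copies.

For fixed areas $K=\ln d$, and $\mathbb E\min(\nu,\nu')=-1$. We recover Page's value $\ln d-\frac12$ [19].

For a broad Gaussian, $\mathbb E\min(K,K')=S_{\rm FLM}-\sigma_\Delta/\sqrt{2\pi}$. At leading order, the logistic variables lower this by $\frac12\operatorname{Var}(\nu-\nu')=\pi^2/3$ times the density of $K-K'$ at zero. That density is $1/(\sqrt{2\pi}\sigma_\Delta)$ at leading order. So (5.3) reproduces both $h(0)=\frac12$ and the last term of (5.1).

### 5.3 The Page transition

In the model of [4], a black hole whose area has density $p(a)$ is entangled with radiation of fixed dimension $d_0$. Only one of the two competing edges fluctuates, but the gap condition of section 3.4 still holds. With $q=\Pr(a>\ln d_0)$, formula (1.2) gives
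$$S=\langle\min(a,\ln d_0)\rangle-\int^{\ln d_0}da\,p\ln p-q\ln q+O(G^{1/2}\ln^2G).$$
For Gaussian $p$ with mean $\ln d_0$, this becomes
$$S=\ln d_0-\frac{\sigma_a}{\sqrt{2\pi}}+\frac14\ln(8\pi e\sigma_a^2)+O(G^{1/2}\ln^2G).$$
With $\sigma_a^2=4\pi^2/(\beta G)$, the second term is the correction $-\sqrt{2\pi/(\beta G)}$ found in [4]. The logarithm has half the coefficient that it has in the thermal entropy of the black hole.

## 6 Discussion

The FLM formula survives at an RT transition, provided each wedge is evaluated in the state conditioned on its being minimal. The conditioning changes the constant term. For instance, a bare Shannon entropy for the choice of surface would give $\ln2$ in (5.1) instead of $h(r)$. The bound (3.3) shows that the remaining error is controlled by the probability of a near tie. For two surfaces, (4.12) evaluates this error.

These results concern the sum over saddles in section 2, with regulated bulk fields. We have not shown that this sum captures every contribution of order $G^0$ or $G^{1/2}$ in a particular theory of gravity. The description is most direct for compact, well separated surfaces, such as the two horizons of a long wormhole [20].

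Surfaces anchored on the same boundary set, as in the AdS$_3$ examples of [6], nearly coincide close to the cutoff. Formula (1.2) allows them to share edges, but the constant term depends on which parts are treated as shared. We have not settled that question and so quote no constant for those examples.

We have also obtained the $G^{1/2}$ term only for two surfaces. For more surfaces we expect a sum of terms like (4.11), one for each pair of wedges that can tie, but we have not proved this.

## A Error estimates for two surfaces

Put $\ell=\ln\sigma$ and $L=\ell^5$. Call $s$ *central* if $|s-\bar a|\le\sigma\ell$. Let $B$ be the square $|a-\bar a|,|b-\bar a|\le\sigma\ell^2$. Our assumptions give
$$C^{-1}e^{-C|z|^2}\le\sigma^2f\le Ce^{-c|z|^2},\qquad|\nabla\ln f|\le C(1+|z|)/\sigma.$$
On $B$ we thus have $f\ge e^{-C\ell^4}$ and $|\nabla\ln f|\le C\ell^2/\sigma$. For central $s$ we have $f_s:=f(s,s)\ge e^{-C\ell^2}$.

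Call a quantity *negligible* if it is $O(e^{-c\ell^4})$. Such a quantity is smaller than $f_s$ times any power of $G$. The integral of $f$ outside $B$ is negligible. So is its integral along the part of any horizontal or vertical line outside $B$.

Both $U_*$ and $U_0$ have blocks $U(a)=(1+e^{s-a}E(a))^{-1}$, where
$$E(a)=\int db\,f(a,b)\operatorname{Tr}_2\big[\chi_{12}(a,b)\,Z\big].$$
Here $Z=V_*(b)$ for $U_*$ and $Z=\theta(b-a)$ for $U_0$. In both cases $0\le Z\le1$. The estimates below hold for both pairs, and also with the two surfaces exchanged.

*Areas above $s$.* For small $G$ we have $E(a)\le\int db\,f\le1$. Hence, for all $s$,
$$0\le1-U(a)\le e^{s-a}.\tag{A.1}$$

*Areas below $s$.* Let $s$ be central, and take $a\le s$ within the range of $B$. For $b\in[s+1,s+2]$ we have $Z\ge\frac12$, by (A.1) for $V_*$. So $E(a)\ge e^{-C\ell^4}$ and
$$U(a)\le e^{a-s+C\ell^4}.\tag{A.2}$$
This is negligible for $a<s-L$.

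*Areas near $s$.* Let $s$ be central and $|a-s|\le L$. Within $B$, (A.1) and (A.2) show that $Z$ differs negligibly from $\theta(b-s)$ unless $|b-s|\le L$. Therefore
$$E(a)=\int_s^\infty db\,f(a,b)\chi_1(a,b)+O(Lf_s).$$
Replacing $a$ by $s$ changes the integrand in $B$ by a relative amount $O(\varepsilon)$, where $\varepsilon=L\ell^2/\sigma$. The gradient bound also gives $F_1(s)\ge cf_s\sigma/\ell^2$. It follows that
$$(1-C\varepsilon)F_1(s)\le E(a)\le(1+C\varepsilon)F_1(s).$$
Since inversion reverses operator inequalities, $\|U(a)-u(a)\|=O(\varepsilon)$, with $u$ as in (4.10).

*The central contribution.* If $a\le b$ and $(a,b)$ lies outside the square $|a-s|,|b-s|\le L$, then $a<s-L$ or $b>s+L$. So (A.1) and (A.2) make the contribution to (4.8) from outside this square negligible. The same is true of the integrals defining $J$, because $\|\ln F_i(s)\|\le C\ell^2$.

Inside the square, $f\chi_{12}=f_s[\chi_{12}(s,s)+O(\varepsilon)]$. Both bounds in (4.9) therefore equal
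$$f_s\,\big[J(s)+O(\varepsilon L^2)\big].$$
Since $\int ds\,f_s=O(1/\sigma)$, the integrated error is $O(L^3\ell^2/\sigma^2)=\tilde O(G)$.

*The remaining values of $s$.* The middle expression in (4.9) is nonnegative. For $s<\bar a-\sigma\ell$, (A.1) bounds it by
$$\big\langle\min(1,e^{s-a})+\min(1,e^{s-b})\big\rangle.$$
The Gaussian tails of $f$ make the integral of this smaller than any power of $G$.

For $s>\bar a+\sigma\ell$ we bound it by $W_{\omega_1}+W_{\omega_2}$, since $\mathcal W\ge0$. Use $\ln(1+x)\le x^\alpha/\alpha$ with $\alpha=1-4/\sigma$. This gives
$$W_{\omega_i}\le2\int da\,e^{4(a-s)/\sigma}\operatorname{Tr}F_i(a)^\alpha\le Ce^{-4(s-\bar a)/\sigma},$$
whose integral over this range is $O(\sigma^{-3})$.

Finally, non-central $s$ contribute less than any power of $G$ to $\int ds\,f_sJ$. Indeed, $f_s$ has Gaussian tails, while $\|\ln F_i\|=O(\ell+|z|^2)$ apart from an integrable logarithm at the upper cutoff. This establishes (4.12).
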